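# Sampling and interpolation in doubling Fock spaces from a single ∂̄-inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Marco, Massaneda and Ortega-Cerdà describing the sampling and interpolating sequences of Fock spaces whose weight has a doubling Laplacian. The proof covers all $1\le p\le\infty$ and all flat weights. Sampling and interpolation are reduced to the same estimate for $\bar\partial$, with a weight whose Laplacian changes sign. We characterise this estimate using the Cauchy–Pompeiu formula in one direction and a maximum principle in the other.

## 1. Introduction

### The theorem

Let $\phi$ be subharmonic in $\mathbb C$. Assume that $\mu=\Delta\phi$ is nonzero and doubling:
$$\mu(D(z,2r))\le C_\mu\,\mu(D(z,r))\qquad(z\in\mathbb C,\ r>0).$$
Define $\rho(z)$ by $\mu(D(z,\rho(z)))=1$, and write $D^R(z)=D(z,R\rho(z))$. Let $d_\phi$ be the distance given by the length element $|dz|/\rho(z)$. A positive measurable function $\omega$ is a *flat weight* if
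$$|\log\omega(z)-\log\omega(\zeta)|\le C\,(1+\log^+d_\phi(z,\zeta)).$$

Fix such an $\omega$ and $1\le p\le\infty$. Let $\|\cdot\|_p$ be the $L^p$ norm for area measure $dA$. For a function $F$ on $\mathbb C$, and for values $c$ on a sequence $\Lambda$, put
$$\|F\|=\|Fe^{-\phi}\omega\rho^{-2/p}\|_p,\qquad \|c\|_\Lambda=\big\|\big(c(\lambda)e^{-\phi(\lambda)}\omega(\lambda)\big)_{\lambda\in\Lambda}\big\|_{\ell^p}.$$
Let $\mathcal F=\mathcal F^p_{\phi,\omega}$ be the space of entire functions with $\|f\|<\infty$. The sequence $\Lambda$ is

- *sampling* if $\|f\|\simeq\|f\|_\Lambda$ for $f\in\mathcal F$;
- *interpolating* if every $c$ with $\|c\|_\Lambda<\infty$ is the restriction of some $f\in\mathcal F$;
- *separated* if, for some $\delta>0$, any two of its terms satisfy $|\lambda-\lambda'|\ge\delta\max(\rho(\lambda),\rho(\lambda'))$.

Its lower and upper densities are
$$\mathcal D^-(\Lambda)=\liminf_{R\to\infty}\inf_z\frac{\#(\Lambda\cap\overline{D^R(z)})}{\mu(D^R(z))},\qquad \mathcal D^+(\Lambda)=\limsup_{R\to\infty}\sup_z\frac{\#(\Lambda\cap\overline{D^R(z)})}{\mu(D^R(z))}.$$

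**Theorem A** [MMO]. *For $p<\infty$, $\Lambda$ is sampling if and only if it is a finite union of separated sequences and contains a separated subsequence $\Lambda'$ with $\mathcal D^-(\Lambda')>1/2\pi$. For $p=\infty$, it is sampling if and only if it contains such a subsequence.*

**Theorem B** [MMO]. *$\Lambda$ is interpolating if and only if it is separated and $\mathcal D^+(\Lambda)<1/2\pi$.*

### Previous work

The case $\phi=|z|^2$ is due to Seip, Seip–Wallstén and Lyubarskii [Se, SW, Ly]. For $\Delta\phi\simeq1$, sufficiency is due to Berndtsson and Ortega-Cerdà [BO], and necessity to Ortega-Cerdà and Seip [OS].

The only proof of the general case that I know is that of [MMO]. It partitions and discretises $\mu$ in order to regularise $\phi$ and to construct multipliers and peak functions. It then extends Beurling's method of weak limits [Be], shows that no sequence is both sampling and interpolating, and proves transfer theorems between different exponents and weights. The necessary conditions come from a Ramanathan–Steger comparison with model sequences, with separate arguments for the two strict inequalities.

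Later work does not replace this proof. The abstract theory of [FGHKR] gives non-strict necessary conditions, and its Remark 5.6 notes that it does not recover the explicit result for doubling weights. The paper [GHOR] obtains strict necessary conditions in $\mathbb C^n$ when the complex Hessian is bounded above and below, using weak limits and a Wiener-type lemma. The recent mixed-norm theorem of [FT] is deduced from the classical Hilbert space case.

### What is new

Theorems A and B are not new. The contribution is their proof. Its core is Theorem 3, which I have not found in the literature. For a class of weights $\psi$ that need not be subharmonic, it says that
$$\|ue^{\psi}w\|_p\lesssim\|\rho\,\bar\partial u\,e^{\psi}w\|_p\quad\Longleftrightarrow\quad \Delta\psi(D)\ge\varepsilon\mu(D)\ \text{ for some $\varepsilon>0$ and all large discs } D.$$
Let $\ell$ be a smoothed logarithmic potential of $\Lambda$. Sampling is the case $\psi=\ell-\phi$, and interpolation is the dual of the case $\psi=\phi-\ell$.

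One argument therefore treats both theorems, all exponents and weights, and the strictness of both inequalities. It needs no multipliers, regularisation of $\phi$, weak limits, transfer theorems, comparison sequences or reproducing kernels, and it does not use Hörmander's theorem.

No result of [MMO] is used. The outside tools are textbook ones: the Poisson–Jensen and Cauchy–Pompeiu formulas, Weyl's lemma, Weierstrass products, Vitali's covering lemma, Schur's test, and the Hahn–Banach and open mapping theorems.

Several ideas are borrowed.

- The weight $\ell$ and the correction of a smooth interpolant come from [BO].
- Luecking [Lu] proved that interpolation in Bergman spaces is equivalent to solvability of $\bar\partial$ with such a weight.
- Estimates for $\bar\partial$ with subharmonic doubling weights are in [Ch, Or, MMO]. The principle that such estimates force positivity appears in [Bn].
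- Lemma 1 is standard [Ch, Bu], and Section 5 follows [Be, Se]. We include the proofs.

Implicit constants may depend on the fixed data, but never on the points, discs or test functions involved.

## 2. Doubling measures and their potentials

For a disc $D$ of radius $r$, let $A_t(D)=\{\zeta:\operatorname{dist}(\zeta,\partial D)\le tr\}$.

**Lemma 1.** *There are $0<a<1\le b$ such that, for every disc $D=D(z,r)$,*
$$(s/r)^b\mu(D)\lesssim\mu(D(\zeta,s))\lesssim(s/r)^a\mu(D)\qquad(\zeta\in\overline D,\ 0<s\le2r),\tag{1}$$
$$\mu(A_t(D))\lesssim t^a\mu(D)\qquad(0<t\le1).\tag{2}$$

*Proof.* The left inequality in (1) follows by doubling, since $D\subset D(\zeta,2r)$.

Fix $z_0\in\mathbb C$ and $r_0\ge0$, and let $B(s)=\{\xi:||\xi-z_0|-r_0|\le s\}$. Take a maximal family of disjoint discs of radius $s$ centred on the circle $|\xi-z_0|=r_0+2s$. They lie in $B(3s)\setminus B(s)$, and their 8-fold dilates cover $B(s)$. Hence
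$$\mu(B(s))\le C_\mu^3\big(\mu(B(3s))-\mu(B(s))\big).$$
Define $a$ by $3^a=1+C_\mu^{-3}$. Iteration gives $\mu(B(s))\lesssim(s/S)^a\mu(B(S))$ for $s\le S$. The choice $(z_0,r_0,S)=(z,r,r)$ gives (2). The choice $(\zeta,0,2r)$ gives the right inequality in (1). ∎

In particular circles have no mass and discs have positive mass, so $\rho$ is well defined. It is 1-Lipschitz, because $D^1(z)\subset D(\zeta,\rho(z)+|z-\zeta|)$.

Put $\alpha=a/b$. Let $D=D^R(z)$ have radius $r$, with $R\ge1$. Applying (1) to $D^1(z)$ and then to $D^1(\zeta)$ gives
$$R^a\lesssim\mu(D)\lesssim R^b,\qquad R^{-1/\alpha}\,r\lesssim\rho(\zeta)\lesssim R^{-\alpha}\,r\quad(\zeta\in\overline D).\tag{3}$$

Call a positive continuous function $w$ *moderate* if, for some $N$,
$$R^{-N}\lesssim w(\zeta)/w(z)\lesssim R^N\qquad(\zeta\in\overline{D^R(z)},\ R\ge1).$$
By (3), $\rho$ is moderate. Products and real powers of moderate functions are moderate.

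By (3) we also have $d_\phi(z,\zeta)\lesssim R^{1/\alpha}$ on $\overline{D^R(z)}$, so a flat weight $\omega$ satisfies the same inequalities. Replacing $\omega(z)$ by its mean over $D^1(z)$ changes it by a bounded factor and makes it continuous. We may therefore assume that $\omega$ is moderate.

Call a positive measure $m$ *tame* if
$$m(D(\zeta,s))\lesssim(s/\rho(\zeta))^a\qquad(\zeta\in\mathbb C,\ 0<s\le\rho(\zeta)).$$
Call a function *tame* if it is a difference of two subharmonic functions with tame Laplacians. By (1), $\phi$ is tame. Tame functions are continuous: truncating the kernel $\log|\cdot|$ at distance $s$ changes a local potential of a tame measure by $O(s^a)$, locally uniformly.

Write $P_D\psi$ for the harmonic function in $D$ with boundary values $\psi$. For tame $\psi$ and $D=D(z,r)$, Jensen's formula reads
$$P_D\psi(z)-\psi(z)=\frac1{2\pi}\int_0^r\Delta\psi(D(z,s))\,\frac{ds}s.\tag{4}$$

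**Lemma 2.** *Let $m$ and $\psi$ be tame, and let $D=D^R(z)$ have radius $r$, with $R\ge1$. Then*
$$m(A_t(D))\lesssim(t+R^{-\alpha})^a\mu(D)\qquad(0<t\le1),\tag{5}$$
$$|\psi(\zeta)-P_D\psi(\zeta)|\lesssim\Big(\frac{\operatorname{dist}(\zeta,\partial D)}r\Big)^a\mu(D)\qquad(\zeta\in D).\tag{6}$$

*Proof.* For a bounded Borel set $E$, let $E^*=\bigcup_{\zeta\in E}D^1(\zeta)$. By Vitali's lemma there are points $\zeta_j\in E$ such that the discs $D^{1/5}(\zeta_j)$ are disjoint and the discs $D^1(\zeta_j)$ cover $E$. Since $m(D^1(\zeta_j))\lesssim1\lesssim\mu(D^{1/5}(\zeta_j))$, we obtain
$$m(E)\lesssim\mu(E^*).$$
By (3) for $D^{2R}(z)$, we have $A_t(D)^*\subset A_{t+CR^{-\alpha}}(D)$. So (5) follows from (2), or from doubling if $t+CR^{-\alpha}>1$.

Next,
$$m(D\cap D(\zeta,s))\lesssim(s/r)^a\mu(D)\qquad(\zeta\in D,\ s>0).$$
For $\rho(\zeta)\le s\le2r$, this follows from $D(\zeta,s)^*\subset D(\zeta,3s)$ and (1). The case $s>2r$ follows from $s=2r$. For $s<\rho(\zeta)$, use tameness together with $1\lesssim(\rho(\zeta)/r)^a\mu(D)$, which is a case of (1).

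Now take $m=|\Delta\psi|$ and $\tau=\operatorname{dist}(\zeta,\partial D)$. The Green function of $D$ with pole $\zeta$ is at most $\log(1+2\tau/|\xi-\zeta|)$, by comparison with a tangent half-plane. The Poisson–Jensen formula and Fubini's theorem bound the left side of (6) by
$$\int_0^\infty m(D\cap D(\zeta,s))\frac{2\tau\,ds}{s(s+2\tau)}\lesssim\frac{\mu(D)}{r^a}\int_0^\infty\frac{2\tau s^{a-1}}{s+2\tau}\,ds\simeq(\tau/r)^a\mu(D).\qquad∎$$

## 3. The ∂̄-inequality

**Theorem 3.** *Let $\psi$ be tame, $w$ moderate and $1\le p\le\infty$. The following are equivalent.*

**(i)** *There are $\varepsilon>0$ and $R_0\ge1$ such that $\Delta\psi(D^R(z))\ge\varepsilon\mu(D^R(z))$ for all $z$ and all $R\ge R_0$.*

**(ii)** *$\|ue^\psi w\|_p\lesssim\|\rho\,\bar\partial u\,e^\psi w\|_p$ for every smooth $u$ for which the left side is finite.*

**(iii)** *For every smooth $g$ with $\rho ge^{-\psi}w\in L^p$ there is a smooth $u$ with $\bar\partial u=g$ and $\|ue^{-\psi}w\|_p\lesssim\|\rho ge^{-\psi}w\|_p$.*

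*They are also equivalent to the statements* (ii₀) *and* (iii₀) *obtained by restricting $u$ in* (ii)*, and $g$ in* (iii)*, to $C_c^\infty$.*

*Under* (i)*, the constants in* (ii) *and* (iii) *depend on $\psi$ only through $\varepsilon$, $R_0$ and the tameness constant of $|\Delta\psi|$.*

The implications (ii)⇒(ii₀) and (iii)⇒(iii₀) are trivial. Below, $N$ is a moderateness exponent for both $w$ and $\rho$.

### Proof of (i)⇒(ii)

Put $U=|u|e^\psi w$ and $V=\rho|\bar\partial u|e^\psi w$. Fix $R\ge2R_0$. Let $D=D(z,r)$ with $R\rho(z)/2\le r\le R\rho(z)$, and write $h=P_D\psi=\operatorname{Re}H$ with $H$ holomorphic in $D$.

In (4), the range $s\le R_0\rho(z)$ contributes $O(1)$, by (6) for $D^{R_0}(z)$. On the remaining range use (i) and (3). This gives
$$h(z)-\psi(z)\ge cR^a-C,$$
with $c>0$ and $C$ independent of $R$. By (6) we also have $|h-\psi|\lesssim R^b$ in $D$.

Apply the Cauchy–Pompeiu formula to $ue^H$ on concentric discs increasing to $D$:
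$$|u(z)|e^{h(z)}\le\frac1{2\pi r}\int_{\partial D}|u|e^\psi\,|d\zeta|+\frac1\pi\int_D\frac{|\bar\partial u|\,e^h}{|\zeta-z|}\,dA(\zeta).$$
Multiply by $w(z)e^{\psi(z)-h(z)}$, use that $w$ and $\rho$ are moderate, and average over $r$. We get
$$U\le CR^Ne^{-cR^a}\,TU+C_R\,TV,\qquad\text{where}\quad TF(z)=\int_{D^R(z)}\frac{F(\zeta)\,dA(\zeta)}{\rho(z)|\zeta-z|}.$$

The kernel of $T$ has integral $2\pi R$ in $\zeta$. On its support $R^{-N}\lesssim\rho(z)/\rho(\zeta)\lesssim R^N$, so its integral in $z$ is $O(R^{2N+1})$. By Schur's test, $T$ has norm $O(R^{2N+1})$ on every $L^p$. Hence
$$\|U\|_p\le CR^{3N+1}e^{-cR^a}\|U\|_p+C_R'\|V\|_p.$$
Choose $R$ so large that the first coefficient is at most $1/2$. ∎

### Proof of (ii₀)⇒(i)

**Step 1.** *There is $R\ge1$ such that, for every $z$ and every $h$ harmonic in $D^R(z)$,*
$$\sup_{D^R(z)}(\psi-h)\ge(\psi-h)(z)+2.\tag{7}$$

Fix an integer $k$ with $k\alpha>N+2$, and let $R\ge2^k$ and $r=R\rho(z)$. Write $h=\operatorname{Re}H$. Let $M$ be the supremum in (7), which we may assume finite. Put
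$$D_j=D(z,2^{-j}r),\qquad n_j=\|e^{\psi-h}w\|_{L^p(D_j)}\qquad(0\le j\le k).$$
Apply (ii₀) to $u=\chi_je^{-H}$, where $\chi_j\in C_c^\infty(D_j)$ equals 1 on $D_{j+1}$ and $|\nabla\chi_j|\lesssim2^j/r$. Since $\rho\lesssim R^{-\alpha}r$ on $D_0$, we get $n_{j+1}\lesssim R^{-\alpha}n_j$. Thus $n_k\lesssim R^{-k\alpha}n_0$.

Since $w$ is moderate,
$$n_0\lesssim R^{N+2}\rho(z)^{2/p}w(z)\,e^M.$$
On $D^1(z)\subset D_k$, the function $\psi-h$ is within $O(1)$ of a harmonic function, by (6). The sub-mean-value inequality for the exponential of that harmonic function gives
$$n_k\gtrsim\rho(z)^{2/p}w(z)\,e^{(\psi-h)(z)}.$$
Therefore $e^{(\psi-h)(z)}\lesssim R^{N+2-k\alpha}e^M$, and (7) holds for large $R$. We now fix this $R$.

**Step 2: perturbation.** By (6) and (3), $|\phi-P_{D^R(z)}\phi|\le CR^b$ on $D^R(z)$. Put
$$\varepsilon=(2CR^b)^{-1},\qquad\psi_\varepsilon=\psi-\varepsilon\phi.$$
Applying (7) to $h+\varepsilon P_{D^R(z)}\phi$ gives, for every $z$ and every $h$ harmonic in $D^R(z)$,
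$$\sup_{D^R(z)}(\psi_\varepsilon-h)\ge(\psi_\varepsilon-h)(z)+1.\tag{8}$$
This step is the source of both strict density inequalities.

**Step 3: maximum principle.** Let $D=D^S(z)$ have radius $r$, with $S$ large, and put $t=S^{-a\alpha/2}$. Let $\zeta$ be a maximum point of $v=\psi_\varepsilon-P_D\psi_\varepsilon$ on $\overline D$.

By (8), the disc $D^R(\zeta)$ cannot be contained in $D$. Hence
$$\operatorname{dist}(\zeta,\partial D)\le R\rho(\zeta)\lesssim S^{-\alpha}r.$$
Now (6) gives $v\le Ct^2\mu(D)$ throughout $D$.

Subtract (4) for $D(z,(1-t)r)$ from (4) for $D$, both applied to $\psi_\varepsilon$:
$$\int_{(1-t)r}^r\Delta\psi_\varepsilon(D(z,s))\,\frac{ds}s=-\int_0^{2\pi}v\big(z+(1-t)re^{iy}\big)\,dy\ge-Ct^2\mu(D).$$
For $s$ in this range, (5) gives $\Delta\psi_\varepsilon(D(z,s))\le\Delta\psi_\varepsilon(D)+Ct^a\mu(D)$, because $S^{-\alpha}\le t$. Since $\int_{(1-t)r}^rds/s\ge t$, it follows that
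$$\Delta\psi(D)-\varepsilon\mu(D)=\Delta\psi_\varepsilon(D)\ge-C(t+t^a)\mu(D).$$
As $S\to\infty$ we have $t\to0$, so (i) holds with $\varepsilon/2$. ∎

### Duality

Let $q$ be the exponent conjugate to $p$. Condition (i) involves neither the exponent nor the moderate weight. By what we have proved, it is therefore equivalent to (ii₀) for $q$ and $1/(\rho w)$, that is, to
$$\|\chi e^\psi/(\rho w)\|_q\lesssim\|\bar\partial\chi\,e^\psi/w\|_q\qquad(\chi\in C_c^\infty).\tag{9}$$
It remains to show that (9)⇒(iii) and (iii₀)⇒(9).

Assume (9), and let $B=\|\rho ge^{-\psi}w\|_p$. By Hölder's inequality,
$$\Big|\int g\chi\,dA\Big|\lesssim B\,\|\bar\partial\chi\,e^\psi/w\|_q\qquad(\chi\in C_c^\infty).\tag{10}$$
By Hahn–Banach, the functional $\bar\partial\chi\mapsto-\int g\chi\,dA$ extends to a functional $u$ on $C_c^\infty$ with $|u(\chi)|\lesssim B\|\chi e^\psi/w\|_q$. This is a distribution with $\bar\partial u=g$. By Weyl's lemma it differs locally by a holomorphic function from the Cauchy transform of a cut-off of $g$, so it is smooth. Since the weights are continuous, the bound on $u$ says that $\|ue^{-\psi}w\|_p\lesssim B$, also for $p=1$ and $p=\infty$. This is (iii).

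Conversely, (iii₀) and integration by parts give (10) for all $g\in C_c^\infty$. Taking the supremum over those $g$ with $B\le1$ gives (9). This completes the proof of Theorem 3. ∎

## 4. Separated sequences

From now on we use Theorem 3 with $w=\omega\rho^{-2/p}$.

For each $z$, choose $H_z$ holomorphic in $D^1(z)$ with real part $P_{D^1(z)}\phi$. By (6), $|e^{H_z}|\simeq e^\phi$ on $D^1(z)$. Write $f^\sharp=|f|e^{-\phi}\omega$ and $\|f\|_{(z)}=\|f\,\mathbf 1_{D^1(z)}\|$. For entire $f$, Cauchy's estimates for $fe^{-H_z}$ and its derivative give
$$f^\sharp(z)\lesssim\|f\|_{(z)},\qquad f^\sharp(z)\lesssim f^\sharp(\zeta)+\eta\|f\|_{(z)}\quad\big(\zeta\in D^\eta(z),\ 0<\eta\le\tfrac12\big).\tag{11}$$

The first estimate shows that $\{f\in\mathcal F:\|f\|_\Lambda<\infty\}$ is complete in the norm $\|f\|+\|f\|_\Lambda$, for any sequence $\Lambda$. If $\Lambda$ is interpolating, the open mapping theorem therefore provides interpolants with $\|f\|\lesssim\|c\|_\Lambda$.

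### The weight attached to a sequence

Let $\Lambda$ be separated, with constant $\delta\le1$. The discs $D_\lambda=D(\lambda,r_\lambda)$, where $r_\lambda=\delta\rho(\lambda)/2$, are disjoint. Since $\rho\simeq\rho(\lambda)$ on $D^1(\lambda)$, a comparison of areas shows that the discs $D^1(\lambda)$ form a locally finite family with bounded overlap.

Let $G$ be an entire function with simple zeros exactly on $\Lambda$. Define
$$\theta(\lambda+r_\lambda x)=|x|\,e^{(1-|x|^2)/2}\quad(|x|<1),\qquad\theta=1\ \text{ outside }\textstyle\bigcup D_\lambda.$$
Then $\theta\le1$, and $\theta\simeq|x|$ on $D_\lambda$. The function $\ell=\log(|G|/\theta)$ is continuous, and
$$\Delta\ell=2\pi\nu,\qquad\nu=\sum_\lambda\frac{\mathbf 1_{D_\lambda}}{\pi r_\lambda^2}\,dA.$$
The density of $\nu$ is $O(\rho^{-2})$, so $\ell$ is tame.

Let $D=D^R(z)$ with $R$ large. The difference $|\#(\Lambda\cap\overline D)-\nu(D)|$ is at most the number of discs $D_\lambda$ that meet $\partial D$. By (3) these discs lie in $A_{CR^{-\alpha}}(D)$. By (5) for $\nu$, their number is $O(R^{-a\alpha}\mu(D))$. Consequently
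$$\mathcal D^-(\Lambda)>\tfrac1{2\pi}\iff\ell-\phi\text{ satisfies (i)},\qquad \mathcal D^+(\Lambda)<\tfrac1{2\pi}\iff\phi-\ell\text{ satisfies (i)}.$$

Since $e^{\ell-\phi}=|G|e^{-\phi}/\theta$, statement (ii) for $\ell-\phi$ and statement (iii) for $\phi-\ell$ concern the same inequality:
$$\|Gu/\theta\|\lesssim\|\rho\,G\,\bar\partial u/\theta\|.\tag{$*$}$$
Theorem 3 now says the following.

**(S)** $\mathcal D^-(\Lambda)>1/2\pi$ if and only if $(*)$ holds for every smooth $u$ with finite left side. It suffices to check $u\in C_c^\infty$.

**(I)** $\mathcal D^+(\Lambda)<1/2\pi$ if and only if, for every smooth $g$ with $\|\rho Gg/\theta\|<\infty$, some smooth solution of $\bar\partial u=g$ satisfies $(*)$. It suffices to check $g\in C_c^\infty$.

### Restriction, division and extension

For smooth $F$, put $Q(F)=\|F\|+\|\rho\,\bar\partial F/\theta\|$. For entire $F$ this is just $\|F\|$.

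**Lemma 4.** *The following hold with constants that depend on $\Lambda$ only through $\delta$.*

(a) *$\|F\|_\Lambda\lesssim Q(F)$.*

(b) *If $F$ vanishes on $\Lambda$ and $\bar\partial F=Gg$ with $g$ smooth, then $u=F/G$ is smooth, $\bar\partial u=g$, and $\|F/\theta\|\lesssim Q(F)$.*

(c) *If $\|c\|_\Lambda<\infty$, there is a smooth $E$, holomorphic near $\Lambda$, with $E|_\Lambda=c$ and $Q(E)\lesssim\|c\|_\Lambda$.*

*Proof.* On the unit disc $\mathbb D$ put $F_\lambda(x)=\omega(\lambda)\,(Fe^{-H_\lambda})(\lambda+r_\lambda x)$. Then $|F_\lambda(0)|\simeq F^\sharp(\lambda)$. The contributions of $D_\lambda$ to
$$\|F\|,\qquad\|F/\theta\|,\qquad\|\rho\,\bar\partial F/\theta\|$$
are comparable, respectively, to the $L^p(\mathbb D)$ norms of
$$F_\lambda,\qquad F_\lambda/x,\qquad(\bar\partial F_\lambda)/x.$$
The discs are disjoint and $\theta=1$ outside them, so it suffices to argue on $\mathbb D$ and take $\ell^p$ norms in $\lambda$.

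Fix $\chi\in C_c^\infty(\mathbb D)$ equal to 1 for $|x|\le1/2$. For smooth $v$, the Cauchy–Pompeiu formula gives
$$\chi v=\frac1{\pi x}*\big(v\,\bar\partial\chi+\chi\,\bar\partial v\big).\tag{12}$$

(a) Evaluating (12) at 0 with $v=F_\lambda$ gives
$$|F_\lambda(0)|\lesssim\|F_\lambda\|_{L^p(\mathbb D)}+\|(\bar\partial F_\lambda)/x\|_{L^p(\mathbb D)}.$$

(b) Near $\lambda$, take a smooth $u_0$ with $\bar\partial u_0=g$. Then $F-Gu_0$ is holomorphic and vanishes at $\lambda$. So $F/G$ is smooth and $\bar\partial(F/G)=g$. Apply (12) to $v=F_\lambda/x$. The kernel $1/x$ is locally integrable, and $|v|\le2|F_\lambda|$ for $|x|\ge1/2$. Hence
$$\|F_\lambda/x\|_{L^p(\mathbb D)}\lesssim\|F_\lambda\|_{L^p(\mathbb D)}+\|(\bar\partial F_\lambda)/x\|_{L^p(\mathbb D)}.$$

(c) Let $E=0$ outside the discs $D_\lambda$, and define it on $D_\lambda$ by $E_\lambda=\omega(\lambda)c(\lambda)e^{-H_\lambda(\lambda)}\chi$. ∎

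**Proposition 5.** *A separated sequence $\Lambda$ is sampling if and only if $\mathcal D^-(\Lambda)>1/2\pi$. It is interpolating if and only if $\mathcal D^+(\Lambda)<1/2\pi$.*

*Proof.* By Lemma 4(a), $\|f\|_\Lambda\lesssim\|f\|$ for all $f\in\mathcal F$.

*Sufficiency for sampling.* Given $f\in\mathcal F$, let $E$ extend $f|_\Lambda$ as in Lemma 4(c). By Lemma 4(b), $f-E=Gu$ with $u$ smooth and $\|Gu/\theta\|<\infty$. By (S),
$$\|f\|\le\|E\|+\|Gu/\theta\|\lesssim\|E\|+\|\rho\,\bar\partial E/\theta\|\lesssim\|f\|_\Lambda.$$

*Sufficiency for interpolation.* Given $c$, take $E$ from Lemma 4(c). The function $g=(\bar\partial E)/G$ is smooth. Let $u$ be the solution of $\bar\partial u=g$ given by (I). Then $f=E-Gu$ is entire, equals $c$ on $\Lambda$, and satisfies $\|f\|\lesssim Q(E)\lesssim\|c\|_\Lambda$.

*Necessity.* Let $g\in C_c^\infty$ and $B=\|\rho Gg/\theta\|$. The weight $\phi$ trivially satisfies (i). So (iii) gives a smooth $v$ with $\bar\partial v=Gg$ and $\|v\|\lesssim\|\rho Gg\|\le B$. Thus $Q(v)\lesssim B$, and $\|v\|_\Lambda\lesssim B$ by Lemma 4(a).

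- If $\Lambda$ is sampling, let $u\in C_c^\infty$ be given and take $g=\bar\partial u$. Then $f=v-Gu$ lies in $\mathcal F$ and equals $v$ on $\Lambda$. Hence $\|f\|\lesssim B$.
- If $\Lambda$ is interpolating, let $g\in C_c^\infty$ be given. Choose $f\in\mathcal F$ equal to $v$ on $\Lambda$ with $\|f\|\lesssim B$. By Lemma 4(b), $u=(v-f)/G$ is a smooth solution of $\bar\partial u=g$.

In both cases Lemma 4(b) gives $\|Gu/\theta\|\lesssim Q(v-f)\lesssim B$, which is $(*)$. Now apply (S) or (I), respectively. ∎

## 5. Arbitrary sequences

For $0<\eta\le1/4$, call $\lambda$ and $\lambda'$ *$\eta$-close* if $|\lambda-\lambda'|<\eta\max(\rho(\lambda),\rho(\lambda'))$. Since $\rho$ is 1-Lipschitz, this implies $\lambda'\in D^{2\eta}(\lambda)$.

**Proof of Theorem B.** By Proposition 5, we need only show that an interpolating sequence is separated. Suppose two of its terms $\lambda,\lambda'$ are $\eta$-close. Choose $f$ with $f^\sharp(\lambda)=1$, $f(\lambda')=0$ and $\|f\|\lesssim1$. Then (11) gives $\eta\gtrsim1$. ∎

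**Proof of Theorem A.** The inequality $\|f\|_\Lambda\lesssim\|f\|$ is trivial for $p=\infty$. For $p<\infty$ it holds for finite unions of separated sequences, by Lemma 4(a). So sufficiency follows from Proposition 5 applied to $\Lambda'$. Conversely, let $\Lambda$ be sampling.

*If $p<\infty$, then $\Lambda$ is a finite union of separated sequences.* Apply the interpolation part of Proposition 5 to the one-point sequence $\{z\}$, with $\delta=1$. Its constants do not depend on $z$, because $\nu$ is uniformly tame and $\Delta(\phi-\ell)(D)\ge\mu(D)-2\pi$. We obtain $f$ with $f^\sharp(z)=1$ and $\|f\|\lesssim1$.

By (11), $f^\sharp\gtrsim1$ on $D^{2\eta}(z)$ for a fixed small $\eta$. Since $\|f\|_\Lambda\lesssim1$, this disc contains at most $M$ terms of $\Lambda$, with $M$ independent of $z$. So each term is $\eta$-close to fewer than $M$ others. Greedy colouring splits $\Lambda$ into $M$ separated sequences.

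*For every $p$, $\Lambda$ has a separated sampling subsequence.* Let $\Lambda'$ be a maximal subsequence in which no two terms are $\eta$-close, where $\eta$ is to be chosen. For each $\lambda\in\Lambda$ pick $\lambda'\in\Lambda'\cap D^{2\eta}(\lambda)$. By (11),
$$f^\sharp(\lambda)\lesssim f^\sharp(\lambda')+\eta\|f\|_{(\lambda)}\qquad(f\in\mathcal F).$$
If $p<\infty$, the discs $D^1(\lambda)$, $\lambda\in\Lambda$, have bounded overlap by the previous step. In particular the map $\lambda\mapsto\lambda'$ has multiplicity bounded independently of $\eta$. Taking $\ell^p$ norms, or suprema if $p=\infty$, gives
$$\|f\|\lesssim\|f\|_\Lambda\lesssim\|f\|_{\Lambda'}+\eta\|f\|,$$
with constants independent of $\eta$. For small $\eta$ the last term is absorbed, so $\Lambda'$ is sampling. Proposition 5 gives $\mathcal D^-(\Lambda')>1/2\pi$. ∎

**Remark.** In the duality argument, smoothness of $g$ was used only to make $u$ smooth. For measurable $g$ with $\rho ge^{-\psi}w\in L^p$, the same argument gives a locally integrable solution with the same bound. With $\psi=\phi$ and $w=\omega$, this is the $\bar\partial$-estimate stated as Theorem C in [MMO].
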